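# Minimal surfaces with limit ends in ℍ²×ℝ from a tree of slit planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodríguez constructed properly embedded minimal bigraphs of genus zero in $\mathbb H^2\times\mathbb R$ with infinitely many vertical planar ends and any finite or countably infinite number of limit ends, each prescribed to be left, right or 2-sided. We give a short direct proof of this theorem. We glue slit planes along a binary tree and solve one scalar equation on the resulting surface, using constants as barriers. Embeddedness and properness then follow together from an elementary lemma of hyperbolic geometry.

## 1. Introduction

A *limit end* of a surface is a non-isolated point of its space of ends. The other ends are *simple*. An annular end in $\mathbb H^2\times\mathbb R$ is *vertical planar* if it is asymptotic to $\gamma\times\mathbb R$ for a complete geodesic $\gamma\subset\mathbb H^2$.

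Suppose the simple ends are vertical planar and their geodesics bound pairwise disjoint half-planes. The ideal arcs of these half-planes then order the simple ends cyclically. A limit end is *left* if it is the limit of a negatively ordered sequence of simple ends but of no positively ordered one. It is *right* in the opposite case, and *2-sided* otherwise.

A *vertical bigraph* is a surface symmetric about $\mathbb H^2\times\{0\}$ whose upper half is a graph over a region of $\mathbb H^2$.

**Theorem 1** (Rodríguez [R, Theorems 1.1 and 1.2]). *Let $I=\{1,\dots,m_0\}$ with $m_0\ge1$, or let $I=\{1,2,\dots\}$. Assign to each $m\in I$ one of the types left, right or 2-sided. There is a connected, properly embedded minimal surface of genus zero in $\mathbb H^2\times\mathbb R$ such that:*

- *it is a vertical bigraph;*
- *it has infinitely many simple ends, all vertical planar;*
- *its limit ends are indexed bijectively by $I$ and have the assigned types.*

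*For finite $I$, the limit ends occur in the cyclic order $1,\dots,m_0$.*

### Previous results

The proof in [R] takes a limit of the $k$-noids of Morabito–Rodríguez [MoR] (see also Pyo [P]). It constructs an increasing sequence of semi-ideal polygons and verifies the Jenkins–Serrin inequalities for them. It then applies the existence theorem and the theory of divergence lines of [MRR]. Finally it passes to conjugate surfaces, proves that these converge, and obtains embeddedness from the Krust-type theorem of [HST].

Martín and Rodríguez [MaR] combined the same tools with an inductive approximation to realize every non-simply connected planar domain as a properly embedded minimal bigraph whose annular ends are vertical planar. Coskunuzer [C] realized every open orientable surface as a properly embedded area-minimizing surface, but his theorem does not provide vertical planar ends. I know of no earlier proof of Theorem 1 that avoids the Jenkins–Serrin and conjugation theories.

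### What is new

The contribution of this paper is the proof. It uses no Jenkins–Serrin theory, flux, divergence lines, conjugate surfaces, Krust theorem or previously constructed minimal surface. The topology is fixed before any analysis is done, and a single construction covers all cases.

A *word* is a finite or infinite sequence of letters $\pm1$, also written $\pm$. Let $|v|$ be the length of a word $v$, and put
$$\lambda(v)=\sum_{i\geq1} v_i4^{-i}.$$
Suppose that two distinct words $v,w$ have a longest common prefix of length $n$. Reading missing letters as $0$ and summing a geometric series, we get
$$
\operatorname{sign}\bigl(\lambda(v)-\lambda(w)\bigr)=\operatorname{sign}(v_{n+1}-w_{n+1}),
\qquad \tfrac16\,4^{-n}\le|\lambda(v)-\lambda(w)|\le4^{-n}. \tag{1}
$$

Let $K\subset\{\pm1\}^{\mathbb N}$ be nonempty and closed. Let $V$ be the set of finite prefixes of elements of $K$, including the empty word. By (1), the set
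$$E=\lambda(V)\cup\lambda(K)\subset\mathbb R$$
is compact and totally disconnected. Its isolated points are $\lambda(V)$ and its accumulation points are $\lambda(K)$.

**Theorem 2.** *For every such $K$ there is a properly embedded minimal vertical bigraph in $\mathbb H^2\times\mathbb R$ homeomorphic to $\widehat{\mathbb C}\setminus E$. The ends $\lambda(v)$, $v\in V$, are vertical planar, and their cyclic order is that of the real numbers $\lambda(v)$.*

*Proof of Theorem 1 from Theorem 2.* The surface has genus zero and its space of ends is $E$. So its limit ends are the points $\lambda(\xi)$ with $\xi\in K$.

By (1), $\lambda(\xi)$ is the limit of an increasing sequence in $\lambda(V)$ exactly when $\xi$ has infinitely many letters $+$. It is the limit of a decreasing sequence exactly when $\xi$ has infinitely many letters $-$. Hence the tails
$$(-,-,-,\dots),\qquad(+,+,+,\dots),\qquad(+,-,+,-,\dots)$$
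give a left, a right and a 2-sided limit end respectively. Let $\tau^m$ be the tail for the type assigned to $m$. We take $K=\{\xi^m:m\in I\}$, defined as follows.

If $I$ is finite, $\xi^m$ consists of $m$ letters $+$, then one letter $-$, then $\tau^m$. Then $\lambda(\xi^1)<\dots<\lambda(\xi^{m_0})$.

If $I$ is infinite, put $\xi^1=\tau^1$. For $m\ge2$, let $\xi^m$ consist of the first $m$ letters of $\xi^1$, then the opposite of its next letter, then $\tau^m$. These words are distinct and converge to $\xi^1$, so $K$ is closed. ∎

### Sources of the ideas

Constructing harmonic maps to $\mathbb H^2$ by solving a scalar equation with prescribed Hopf differential goes back to Wan [W] and Wan–Au [WA]. For its use in $\mathbb H^2\times\mathbb R$, see [HST]. The exponential decay of the solution, and the consequence that horizontal trajectories map to almost geodesics, are familiar from Minsky [M], Wolf [Wo] and Han–Tam–Treibergs–Wan [HTTW]. They were applied to minimal ends in [HR, HNST].

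The picture of vertical planes joined by necks appears in the gluing construction of Martín–Mazzeo–Rodríguez [MMR]. Li–Liu–Xu [LLX] recently constructed related harmonic maps on finitely punctured surfaces with an antiholomorphic involution. No result of these papers is used below.

### Standard facts used

From elliptic theory we use the maximum principle, Hopf's boundary lemma and interior estimates [GT], and the analyticity of solutions of analytic elliptic equations. We also use the simplest case of the method of sub- and supersolutions (see [S] and [T, Chapter 14, §1]):

> **(S)** On a compact Riemannian surface with smooth boundary, let $Q(p,u)$ be smooth and increasing in $u$, with $Q(p,-A)\le0\le Q(p,A)$ for a constant $A>0$. Then $\Delta u=Q(p,u)$ has a unique smooth solution with zero boundary values, and $|u|\le A$.

From geometry we use the Frobenius theorem and the following three facts. A conformal harmonic immersion is minimal. A simply connected surface of curvature $-1$ admits a local isometry to $\mathbb H^2$. A local isometry from a complete connected surface without boundary to $\mathbb H^2$ is a covering, hence a diffeomorphism.

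## 2. A tree of slit planes

Let $R\ge2$ be a constant, to be fixed in (4). For each $v\in V$ take a copy $P_v$ of $\mathbb C$, with coordinate $z=x+iy$. Whenever $\varepsilon=\pm1$ and the extended word $v\varepsilon$ lies in $V$:

- cut $P_v$ along the segment $\{x=-\varepsilon,\ |y|\le R\}$;
- cut $P_{v\varepsilon}$ along the segment $\{x=0,\ |y|\le R\}$;
- glue the left bank of each cut to the right bank of the other by a horizontal translation.

The result is a connected Riemann surface $\Sigma$. Let $B\subset\Sigma$ be the set of endpoints of slits. At $b\in B$, a holomorphic coordinate $\zeta$ is given by $\zeta^2=z-z(b)$.

The holomorphic form $dz$ and the harmonic function $y$ are globally defined. Complex conjugation in each sheet defines an antiholomorphic involution $\sigma$ with fixed set $\{y=0\}$. Put $\Sigma^+=\{y>0\}$.

Let $\delta$ be the distance to $B$ in the flat metric $|dz|^2$. Distinct points of $B$ are at distance at least $1$, and
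$$
\delta\ge\bigl||y|-R\bigr|\ \text{ on }\Sigma,\qquad \delta\ge|z|-R-1\ \text{ on each }P_v. \tag{2}
$$
A straight segment can be continued until it meets $B$. So for $p\notin B$, the exponential map at $p$ is a local isometry from the open Euclidean disc of radius $\delta(p)$ into $\Sigma\setminus B$.

**Lemma 3.** *There is an orientation-preserving homeomorphism $\Sigma\to\widehat{\mathbb C}\setminus E$ that maps $\Sigma^+$ onto the upper half-plane and takes the end $z=\infty$ of $P_v$ to $\lambda(v)$.*

*Proof.* Put $D_\emptyset=\widehat{\mathbb C}$. For $v\ne\emptyset$, let $D_v$ be the closed disc with centre $\lambda(v)$ and radius $4^{-|v|}/2$. The discs $D_{v-}$ and $D_{v+}$ lie in the interior of $D_v$, strictly to the left and right of $\lambda(v)$. Remove from $D_v$ the point $\lambda(v)$ and the interiors of those $D_{v\varepsilon}$ with $v\varepsilon\in V$, and call the result $D_v'$. Since $K$ is closed, the sets $D'_v$, $v\in V$, form a locally finite tiling of $\widehat{\mathbb C}\setminus E$.

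The closed upper half of $D_v'$ is a closed topological disc minus one boundary point. Going around its boundary positively, we meet the following, omitting any that are absent: the arc shared with the parent of $v$, the arc shared with $v-$, the missing point, and the arc shared with $v+$.

The same description applies to the upper half of the cut sheet $P_v$. There the four items are the slit at $x=0$, the slit at $x=1$, the point $\infty$, and the slit at $x=-1$. Choose orientation-preserving homeomorphisms between these upper halves, by induction on $|v|$, so that they agree on the shared arcs. Then extend by reflection. ∎

## 3. The sinh-Gordon equation

Write $\Delta=\partial_x^2+\partial_y^2$ and $f(s)=\sinh s\cosh s$.

**Lemma 4.** *There is a real-analytic function $\omega$ on $\Sigma\setminus B$ such that:*

(a) *$\Delta\omega=f(\omega)$ and $\omega\circ\sigma=-\omega$;*

(b) *$\omega+\log|\zeta|$ extends smoothly across each point of $B\cap\Sigma^+$;*

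(c) *$\omega>0$ on $\Sigma^+\setminus B$, and $\omega_y>0$ on $\{y=0\}$;*

(d) *$|\omega|+|\nabla\omega|\le C_0e^{-\delta/2}$ wherever $\delta\ge2$, with $C_0$ independent of $R$ and $K$.*

*Proof. Existence.* Choose a smooth function $G:(0,\infty)\to[0,\infty)$ with $G(r)=r-\frac12\log r$ for $r\le\frac18$ and $G(r)=0$ for $r\ge\frac14$. Put $g=\operatorname{sign}(y)\,G(\delta)$. We seek $\omega=g+u$, where
$$\Delta u=f(g+u)-\Delta g. \tag{3}$$
Within distance $\frac18$ of a point of $B\cap\Sigma^+$, we have $g=|\zeta|^2-\log|\zeta|$ and $\Delta_\zeta=4|\zeta|^2\Delta$. There (3) reads
$$\Delta_\zeta u=e^{2u+2|\zeta|^2}-|\zeta|^4e^{-2u-2|\zeta|^2}-4 .$$
The lower points of $B$ are handled by the symmetry $u\mapsto-u\circ\sigma$ of (3). So, written in any smooth conformal metric, (3) is a smooth equation on all of $\Sigma$, with right side increasing in $u$.

For a large constant $A$, the right side is everywhere positive at $u=A$ and everywhere negative at $u=-A$. On $\{\delta\le\frac18\}$ this follows from the last formula. Elsewhere it holds because $g$ and $\Delta g$ are bounded.

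Exhaust $\Sigma$ by smooth compact $\sigma$-invariant domains. On the $n$th domain, (S) gives a solution $u_n$ of (3) with zero boundary values and $|u_n|\le A$. By uniqueness, $u_n\circ\sigma=-u_n$. By interior estimates, a subsequence converges smoothly on compact sets to a solution $u$ on $\Sigma$. Then $\omega=g+u$ satisfies (a) and (b), and is analytic by (a).

*Sign.* Consider $g+u_n$ on the upper half of the $n$th domain. It is nonnegative on the boundary and tends to $+\infty$ at $B$. It has no negative interior minimum, because $f(s)<0$ for $s<0$. Hence $g+u_n\geq0$ there, and so $\omega\ge0$ on $\Sigma^+\setminus B$. This set is connected, $\omega\not\equiv0$ by (b), and $\Delta\omega=c\,\omega$ for a smooth function $c>0$. The strong maximum principle and Hopf's lemma give (c).

*Decay.* The function $\phi(s)=\log\coth(s/2)$, $s>0$, satisfies $\phi''=f(\phi)$. It tends to $+\infty$ as $s\to0$ and is asymptotic to $2e^{-s}$ as $s\to\infty$. Since $f$ is superadditive on $[0,\infty)$, the function
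$$W=\phi(a+x)+\phi(a-x)+\phi(a+y)+\phi(a-y)$$
satisfies $\Delta W\le f(W)$ on the square $(-a,a)^2$. It tends to $+\infty$ at the boundary.

Take $a=\delta(p)/2$ and pull $\omega$ back to the closed square by the exponential map at $p$. Since $f$ is odd and strictly increasing, neither $\omega-W$ nor $-\omega-W$ has a positive maximum. Therefore
$$|\omega(p)|\le4\phi(\delta(p)/2)\le Ce^{-\delta(p)/2}\qquad\text{if }\delta(p)\ge1,$$
with $C$ absolute. The interior gradient estimate for $\Delta\omega=f(\omega)$ on unit discs now gives (d). ∎

From now on, fix $R\ge2$ so that
$$C_0e^{-R/2}\le\tfrac34. \tag{4}$$

## 4. The minimal immersion

Regard $\mathbb H^2$ as the upper sheet of the hyperboloid $\langle q,q\rangle=-1$ in $\mathbb R^{2,1}$. On $\Sigma\setminus B$ define the $\sigma$-invariant forms
$$\theta_1=\cosh\omega\,dx,\qquad\theta_2=\sinh\omega\,dy,\qquad\alpha=\omega_x\,dy-\omega_y\,dx .$$
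Differentiating and using Lemma 4(a), we find
$$d\theta_1=\alpha\wedge\theta_2,\qquad d\theta_2=-\alpha\wedge\theta_1,\qquad d\alpha=\theta_1\wedge\theta_2 .$$
These are the structure equations for curvature $-1$. They are also the integrability conditions of the linear system
$$
dF=\theta_1e_1+\theta_2e_2,\qquad de_1=\theta_1F+\alpha e_2,\qquad de_2=\theta_2F-\alpha e_1. \tag{5}
$$

By Lemma 4(c),
$$h=\theta_1^2+\theta_2^2=\cosh^2\!\omega\,|dz|^2-dy^2$$
is a metric of curvature $-1$ on $\Sigma^+\setminus B$. Near $b\in B\cap\Sigma^+$, the function $w=\omega+\log|\zeta|$ is smooth, and
$$\cosh\omega\,|dz|=\bigl(e^{w}+|\zeta|^2e^{-w}\bigr)|d\zeta|. \tag{6}$$
Since $dy$ vanishes at $b$, the metric $h$ extends smoothly and positive definitely across $b$.

By Lemma 3, $\Sigma^+$ is simply connected. So there is an orientation-preserving local isometry $F:(\Sigma^+,h)\to\mathbb H^2$. Away from $B$, the map $F$ and the orthonormal frame $e_1=F_x/\cosh\omega$, $e_2=F_y/\sinh\omega$ solve (5).

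On a small disc centred on $\{y=0\}$, the Frobenius theorem extends this solution analytically from the upper half-disc to the whole disc. The coefficients of (5) are $\sigma$-invariant and $\sigma$ fixes the centre, so by uniqueness the extension is $\sigma$-invariant. Thus the rule $F\circ\sigma=F$ extends $F$ smoothly to $\Sigma$. With the frame extended in the same way, (5) holds on $\Sigma\setminus B$.

Define
$$X=(F,y):\Sigma\to\mathbb H^2\times\mathbb R .$$
Its induced metric is $\cosh^2\!\omega\,|dz|^2$. So $X$ is a conformal immersion, including at $B$ by (6). From (5) we get $F_{xx}+F_{yy}=\cosh(2\omega)F$, which is normal to the hyperboloid. Hence $F$ is harmonic, at $B$ by continuity. Since $y$ is also harmonic, **$X$ is a minimal immersion.**

We record two further consequences of (5).

**(A)** The curves $x\mapsto F(x,y)$ have geodesic curvature $-\omega_y/\cosh\omega$.

**(B)** Near $\{y=0\}$, the map $F$ is analytic and even in $y$, so it is an analytic function of $x$ and $s=y^2$. At $s=0$ we have $F_x=e_1$ and $F_s=\frac12F_{yy}=\frac12\omega_ye_2\ne0$. So, with $(x,s)$ as boundary coordinates, $F$ is an immersion of $\{y\ge0\}$ up to the boundary.

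## 5. Embeddedness and properness

The next lemma rests on the classical fact that curves of small curvature in $\mathbb H^2$ are quasi-geodesics, whose proof we include.

**Lemma 5.** *Let $N$ be a connected surface with boundary and $F:N\to\mathbb H^2$ an immersion. Give $N$ the induced metric. Suppose that $\partial N$ has geodesic curvature $|\kappa|\le\frac34$, and that there is a proper 1-Lipschitz function $\rho:N\to[0,\infty)$. Then $F$ is injective and proper.*

*Proof.* We fill in the boundary curves to obtain a complete surface.

Let $L$ be a component of $\partial N$. The existence of $\rho$ makes $L$ complete. So it has a unit-speed parametrization by $\mathbb R$, which is periodic if $L$ is compact. Let $c$ be its composition with $F$. Fix $s_0$ and put
$$\psi(s)=-\langle c(s),c(s_0)\rangle=\cosh\operatorname{dist}(c(s),c(s_0)).$$
We have $c''=c+\kappa n$, where the unit normal $n$ satisfies $|\langle n,c(s_0)\rangle|\le\sqrt{\psi^2-1}\le\psi$. Hence $\psi''\ge\psi/4$. Since $\psi(s_0)=1$ and $\psi'(s_0)=0$, it follows that $\psi(s)\ge\cosh\frac{s-s_0}2$. That is,
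$$\operatorname{dist}(c(s),c(s_0))\ge\tfrac12|s-s_0|. \tag{7}$$

So $F|_L$ is a proper embedding of a line. By the Jordan curve theorem, its image divides $\mathbb H^2$ into two closed regions. The image of the inward normal of $N$ along $L$ points into one of them. Call the other one $C_L$.

Attach a copy of $C_L$ to $N$ along $L$, for every $L$. We obtain a connected surface $\widehat N$ without boundary. The map $F$ and the inclusions $C_L\subset\mathbb H^2$ define a local homeomorphism $\widehat F:\widehat N\to\mathbb H^2$. Give $\widehat N$ the smooth structure and metric pulled back by $\widehat F$.

Extend $\rho$ to $C_L$ by McShane's formula
$$\rho(q)=\inf_{p\in L}\bigl(\rho(p)+2\operatorname{dist}(F(p),q)\bigr).$$
By (7) this agrees with the given function on $L$. So the extended $\rho$ is 2-Lipschitz on $\widehat N$.

It is also proper. Indeed, $C_L\cap\{\rho<a\}$ lies within distance $a/2$ of the compact set $F(L\cap\{\rho\le a\})$. That set is empty for all but finitely many $L$, because a compact subset of $N$ meets only finitely many boundary components.

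A surface with a proper Lipschitz function is complete. Hence the local isometry $\widehat F$ is a diffeomorphism onto $\mathbb H^2$. Since $N$ is closed in $\widehat N$, the lemma follows. ∎

For $T\ge2R$, apply Lemma 5 to $N_T=\{0\le y\le T\}\subset\Sigma$. We check the hypotheses.

- $N_T$ is connected, being a retract of $\{y\ge0\}$. The map $F$ immerses it, by construction and by (B).
- On $\partial N_T$ we have $\delta\ge R$ by (2). So $|\kappa|\le\frac34$ by (A), Lemma 4(d) and (4).
- Put $\rho=|v|+|x|$ on $P_v$. The two definitions agree on each slit. This function is proper on $N_T$, since there are finitely many words of each length. It is 1-Lipschitz, since $dx^2\le h$.

Thus $F$ is injective on $\{y\ge0\}$ and proper on every $N_T$. Since $F\circ\sigma=F$ and $y\circ\sigma=-y$, the map $X=(F,y)$ is injective and proper. Therefore **$X(\Sigma)$ is a properly embedded minimal vertical bigraph.** By Lemma 3 it is homeomorphic to $\widehat{\mathbb C}\setminus E$.

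## 6. The simple ends

### They are vertical planar

Fix $v\in V$. On $P_v\cap\{|z|\ge R+3\}$, Lemma 4(d) and (2) give
$$|\omega|+|\nabla\omega|\le Ce^{-(|x|+|y|)/4}. \tag{8}$$
View the frame $\Phi=(F,e_1,e_2)$ as a map into the Lorentz group. Equip this group with a left-invariant Riemannian metric, which is complete.

By (5), the entries of $\Phi^{-1}\Phi_y$ are $0$, $\sinh\omega$ and $\pm\omega_x$. Integrate (8) along upward vertical rays. This shows that $\Phi(x,y)$ converges, as $y\to+\infty$, to a frame $\Phi_v(x)=(\gamma_v,\bar e_1,\bar e_2)(x)$. Together with the symmetry in $y$, it also gives
$$\operatorname{dist}\bigl(\Phi(x,y),\Phi_v(x)\bigr)\le C'e^{-(|x|+|y|)/4}\qquad\text{for }|z|\ge R+3. \tag{9}$$
Letting $y\to\infty$ in the $x$-components of (5) gives $\gamma_v'=\bar e_1$ and $\bar e_1'=\gamma_v$. So $\gamma_v$ is a complete unit-speed geodesic.

We have $X_x=(\cosh\omega\,e_1,0)$ and $X_y=(\sinh\omega\,e_2,1)$. By (8) and (9), $X(x,y)$ approaches $(\gamma_v(x),y)$ exponentially fast in $C^1$ as $|z|\to\infty$. So the end of $P_v$ is asymptotic, with multiplicity one, to the vertical plane $\gamma_v\times\mathbb R$.

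### Their geodesics bound disjoint half-planes

The map $F$ is a homeomorphism from $\Sigma^+$ onto a connected open set $\Omega\subset\mathbb H^2$. Upward vertical rays leave every compact subset of $\Sigma^+$, so $\gamma_v\subset\overline\Omega\setminus\Omega$. Hence $\Omega$ lies on one side of $\gamma_v$, and the open half-plane $H_v$ on the other side is a component of $\mathbb H^2\setminus\overline\Omega$.

On $P_v$, setting $F(x,\infty)=\gamma_v(x)$ gives a continuous injection $\mathbb R\times(2R,\infty]\to\mathbb H^2\setminus H_v$. It takes boundary to boundary and interior to interior. By invariance of domain, $F(P_v\cap\{y>2R\})$ fills a one-sided neighbourhood of $\gamma_v$. These images are disjoint for different $v$. So the components $H_v$ are distinct, and therefore disjoint.

### Their cyclic order

Let $v^1,v^2,v^3\in V$ satisfy $\lambda(v^1)<\lambda(v^2)<\lambda(v^3)$. Choose three simple arcs in $\Sigma^+$, disjoint except for a common initial point, with the $j$th arc ending in an upward vertical ray of $P_{v^j}$.

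In the model of Lemma 3, these arcs lie in the upper half-plane and land at the points $\lambda(v^j)$. So they leave their initial point in positive cyclic order. Their images under the orientation-preserving embedding $F$ do the same. The images land on the geodesics $\gamma_{v^j}$, and they continue disjointly through the half-planes $H_{v^j}$ to $\partial_\infty\mathbb H^2$. Hence the ideal arcs of $H_{v^1},H_{v^2},H_{v^3}$ are in positive cyclic order.

This completes the proof of Theorem 2, and with it the proof of Theorem 1. ∎
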